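\documentclass[11pt]{article}
\usepackage{amsmath}
\def\as{\alpha_s}
\def\zb{\bar\zeta}
\def\Qb{\bar Q}
\def\half{\tfrac12}
\def\msb{\overline{\rm MS}}

\begin{document}

\title{Polarized Parton Distributions\\ from a Single Target at a Single Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study what inclusive neutrino scattering can tell us about the spin of the nucleon when the charm mass is retained. We show that seven structure functions of the proton at one value of $Q^2$ determine the polarized distributions of the three light quarks, their antiquarks and the gluon, at leading twist and to all orders in $\as$. Neutron data, isospin, flavour tagging and scaling violations are not needed, and six structure functions never suffice. We give the solution explicitly at order $\as$, derive a sum rule for the gluon spin, and discuss the power corrections which limit the method.
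\end{abstract}

\section{Spin physics with neutrino beams}

Charged currents distinguish quarks from antiquarks, which makes them a natural probe of the origin of the nucleon spin. Neutrino beams from stored muons would be intense enough for use with polarized targets~\cite{bhm,fmr,forte}. This possibility is being considered again for a muon collider~\cite{burk}, and the same structure functions are accessible at an electron-ion collider~\cite{eic}.

The flavour decomposition worked out in ref.~\cite{fmr} and reviewed in ref.~\cite{forte} is based on $g_1$ and $g_5$. To separate strange from down quarks it needs proton and neutron data related by isospin, or data on both sides of the charm threshold, or a charm tag. The gluon is left to scaling violations, and ref.~\cite{forte} concludes that it must in practice come from colliders. The third structure function, $g_4$, is set aside, because for massless quarks it probes the same distributions as $g_5$. This remains true at next-to-next-to-leading order~\cite{borsa}.

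The charm mass dependence of the polarized structure functions is known at next-to-leading order (NLO)~\cite{swv,ks,acot}, and it has long been known that charm production has a longitudinal component~\cite{slow}. The closest result to ours is for unpolarized scattering, where Lappi {\it et al.}~\cite{lappi} express the parton distributions through six structure functions at one scale. They assume $s=\bar s$, use a charm tag, and obtain the gluon from $F_L$ as in ref.~\cite{am}. For massless quarks this last step has no polarized analogue.

Here we show that the charm mass supplies all the missing information. The six inclusive structure functions $g_1,g_4,g_5$ for $W^\pm$ exchange, together with $g_1$ for $Z$ or photon exchange, determine
\[
\Delta u,\quad\Delta\bar u,\quad\Delta d,\quad\Delta\bar d,\quad\Delta s,\quad\Delta\bar s,\quad\Delta g
\]
on one target and at one scale. The coefficient functions we use are known. What is new, to our knowledge, is the completeness of this set, its explicit inversion, and the sum rule which follows. The improvement is in the data required: we make no claim of smaller experimental errors.

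\section{Deep-inelastic scattering with massive charm}

\subsection{Structure functions and parton distributions}

We work at leading twist and lowest electroweak order, with three light flavours in the $\msb$ scheme. Charm is produced in the hard process, and its mass $m$ is kept exactly. The third generation is neglected, so that mixing is described by the Cabibbo angle $\theta$. Masses and couplings are taken as known, and we set
\begin{equation}
a=\frac{\as}{2\pi},\qquad r=\frac{m^2}{Q^2},\qquad\lambda=\frac1{1+r}.
\end{equation}

In the conventions of ref.~\cite{forte}, the part of the $W^\pm$ cross section which depends on the target helicity is proportional to
\begin{equation}
\pm y(2-y)xg_1-(1-y)g_4-y^2xg_5=\pm2x\left[B_\pm+(1-y)\,rL_\pm-(1-y)^2A_\pm\right],
\label{xsec}
\end{equation}
where
\begin{equation}
A_\pm=\half(g_1\pm g_5),\qquad B_\pm=\half(g_1\mp g_5),\qquad
L_\pm=\pm\frac1r\left(g_5-\frac{g_4}{2x}\right).
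\end{equation}
The three functions are thus separated by the $y$ dependence at fixed $x$ and $Q^2$. For $W^+$, the combinations $A$, $-B$ and $-rL/2$ are the spin-dependent parts of the absorption cross sections for right-handed, left-handed and longitudinal bosons.

The quark distributions enter through $f_\pm=(U_\pm,D_\pm,S_\pm)$, with
\begin{equation}
U_+=\Delta\bar u,\quad D_+=\cos^2\!\theta\,\Delta d+\sin^2\!\theta\,\Delta s,\quad
S_+=\sin^2\!\theta\,\Delta d+\cos^2\!\theta\,\Delta s,
\end{equation}
and $f_-$ obtained by exchanging quarks and antiquarks. The combination $S_\pm$ is the one which turns into charm. Since $\cos2\theta\neq0$, knowledge of $f_\pm$ amounts to a full flavour separation.

Charm production probes the momentum fraction $x/\lambda$ rather than $x$, and at lowest order it gives $g_4=2(x/\lambda)g_5$. In terms of moments $F(N)=\int dx\,x^{N-1}F(x)$, the quark contributions up to NLO are~\cite{swv,ks}
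\begin{align}
g_1&=(1+aC_1)(U_\pm+D_\pm)+\lambda^N(1+aH_1)S_\pm,\nonumber\\
\pm g_5&=(1+aC_5)(U_\pm-D_\pm)-\lambda^N(1+aH_5)S_\pm,\label{quark}\\
\pm g_4/2x&=(1+aC_4)(U_\pm-D_\pm)-\lambda^{N-1}(1+aH_4)S_\pm.\nonumber
\end{align}
Here $H_5,H_4,H_1$ are respectively the moments of the functions $H^q_1,H^q_2,H^q_3$ in eqs.~(A1)--(A4) of ref.~\cite{gkr}, and the $C_i$ are their massless limits. Our argument does not depend on their explicit form.

Equation~(\ref{quark}) gives $G_\pm\equiv(A_\pm,B_\pm,L_\pm)=(M_0+aM_1)f_\pm$. This defines the matrix $M_1$, while
\begin{equation}
M_0=\begin{pmatrix}1&0&0\\0&1&\lambda^N\\0&0&\lambda^N\end{pmatrix}.
\end{equation}
Hence at lowest order the six charged-current functions already separate all quark flavours:
\begin{equation}
U_\pm(x)=A_\pm(x),\qquad D_\pm(x)=B_\pm(x)-L_\pm(x),\qquad S_\pm(x)=L_\pm(\lambda x).
\label{lo}
\end{equation}

The seventh observable is a neutral-current $g_1$. Let $\omega_q$ denote $(g_V^2+g_A^2)_q$ for the $Z$, or $e_q^2$ for the photon, and let $\rho=\omega_u/\omega_d$. Then $\rho\simeq0.78$ and $\rho=4$ respectively. The quark contribution to $E\equiv2g_1^{\rm NC}/\omega_d$ is
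\begin{equation}
E=(1+aC_1)\,w\cdot(f_++f_-),\qquad w=(\rho,1,1).
\end{equation}
At lowest order $E$ is redundant, since it can be predicted from eq.~(\ref{lo}). We shall see that the first correction to this prediction measures the gluon.

\subsection{The gluon contribution}

We need the known boson--gluon fusion coefficients~\cite{ks,acot} in a form which makes their moments simple, so we derive them directly. Take the boson along $+z$ with $q^+=1$, and the gluon along $-z$ with $p^-=Q^2/z$. The quark has momentum $k_1$, mass $m_1$, plus component $\zeta$ and transverse momentum $\kappa$. The antiquark has momentum $k_2$, mass $m_2$ and plus component $\zb=1-\zeta$. The mass-shell conditions give
\begin{equation}
\Omega\equiv\kappa^2+\Qb^2=\frac{\zeta\zb Q^2}{z},\qquad
\Qb^2\equiv\zeta\zb Q^2+\zb m_1^2+\zeta m_2^2.
\end{equation}

Let $\Gamma$ be the left-handed vertex contracted with the boson polarization, and $\epsilon$ the gluon polarization. By the Dirac equation the sum of the two diagrams is proportional to
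\begin{equation}
\bar u(k_1)\left[\left(\frac{\epsilon\cdot k_2}{p\cdot k_2}-\frac{\epsilon\cdot k_1}{p\cdot k_1}\right)\Gamma
+\frac{\not\!\epsilon\not\!p\,\Gamma}{2p\cdot k_1}-\frac{\Gamma\not\!p\not\!\epsilon}{2p\cdot k_2}\right]v(k_2).
\end{equation}
For each gluon helicity only one of the last two terms survives. In two-component form, the amplitudes for helicity $\pm$ are
\begin{equation}
{\cal M}_+=\chi_1^\dagger\left(\frac\kappa\Omega+\frac{\sigma_-}{\zeta}\right)\hat\Gamma\,\chi_2,\qquad
{\cal M}_-=\chi_1^\dagger\,\hat\Gamma\left(\frac\kappa\Omega-\frac{\sigma_+}{\zb}\right)\chi_2,
\end{equation}
up to a common constant. Here $\sigma_\pm=\half(\sigma_1\pm i\sigma_2)$, and $\hat\Gamma$ equals $\sqrt2\sigma_+$, $\sqrt2\sigma_-$ or ${\rm diag}(1/Q,Q)$ for a right-handed, left-handed or longitudinal boson. The spin sums run over
\[
\sqrt\zeta\,\chi_1=(-\kappa,\zeta),\ (m_1,0);\qquad
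\sqrt{\zb}\,\chi_2=(\kappa,\zb),\ (m_2,0).
\]
One finds the following values of $\Omega^2\sum|{\cal M}_\pm|^2$, where $X=\kappa^2\zb^2(m_1^2+2\zeta Q^2)^2$:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
boson&gluon helicity $+$&gluon helicity $-$\\\hline
right&$2(\zb/\zeta)(\Qb^4+m_1^2\kappa^2)$&$2(\zb/\zeta)(\kappa^4+m_1^2\kappa^2)$\\
left&$2(\zeta/\zb)(\kappa^4+m_2^2\kappa^2)$&$2(\zeta/\zb)(\Qb^4+m_2^2\kappa^2)$\\
longitudinal ($m_2=0$)&$(X+m_1^2\kappa^4)/(\zeta\zb Q^2)$&$(X+m_1^2\Qb^4)/(\zeta\zb Q^2)$
\end{tabular}
\end{center}

All three helicity differences are proportional to the same function,
\begin{equation}
\phi=\frac{\Qb^4-\kappa^4}{\Omega^2}=\frac{2z}{z_0}-1,\qquad z_0=\frac{\zeta\zb Q^2}{\Qb^2},
\end{equation}
and $\kappa^2\ge0$ means $z\le z_0$. The phase space is flat in $\zeta$. The gluon coefficient functions for charm production are therefore
\begin{equation}
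(A,B,L):\qquad\frac a2\int d\zeta\left(\frac{\zb}{\zeta},\ \frac{\zeta}{\zb},\ \frac1{\zeta\zb}\right)\phi\;\Theta(z_0-z),
\label{bgf}
\end{equation}
where the normalization is fixed by the splitting function at the collinear pole. The first two entries hold for any masses, and the third is absent for the light current. Up to overall normalization, eq.~(\ref{bgf}) agrees with eqs.~(4.9)--(4.12) of ref.~\cite{acot}.

At fixed $\zeta$ the moments are immediate:
\begin{equation}
\int_0^{z_0}dz\,z^{N-1}\phi=z_0^N\,P(N),\qquad P(N)=\frac{N-1}{N(N+1)}.
\end{equation}
For charged- and neutral-current charm production, $z_0$ is respectively
\begin{equation}
t=\frac{\zeta}{\zeta+r},\qquad\tau=\frac{\zeta\zb}{\zeta\zb+r},\qquad{\rm with}\quad\tau\le t\le\lambda.
\end{equation}

A pole associated with a massless quark must be factorized. The $\msb$ result follows by imposing $\kappa^2>\mu^2$ at the pole and adding $2(1-\xi)$ to the integral, where $\xi$ is the momentum fraction in the splitting~\cite{bq}. We also need the identity
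\begin{equation}
\int_0^1d\xi\,\xi^{N-1}\left[(2\xi-1)\ln\frac{1-\xi}{\xi}+2(1-\xi)\right]=-P(N)h(N),
\label{ident}
\end{equation}
with $h(N)=\int_0^1du\,(1-u^{N-1})/(1-u)$. For the light current it gives the standard contribution $\half aPv_0$ to each of $A$ and $B$, with
\begin{equation}
v_0=\ln(Q^2/\mu^2)-1-h(N).
\end{equation}

For charm production $\xi=z/\lambda$ and $\phi=2\xi-1+2zr\zb/\zeta$. The integration range is $rz/(1-z)<\zeta<1-\mu^2z/[Q^2(1-\xi)]$. The third integral in eq.~(\ref{bgf}), with the $\msb$ term included, is then
\begin{equation}
(2\xi-1)\ln\frac{(Q^2+m^2)^2(1-\xi)^2}{m^2\mu^2\xi^2}+4(1-\xi),
\end{equation}
and its moments follow from eq.~(\ref{ident}). The second integral is obtained from it using $\zeta/\zb=1/(\zeta\zb)-1-1/\zeta$. The neutral-current $g_1$ depends on the couplings only through $\omega_q$, even for a massive quark~\cite{acot}, so it follows from $A+B$ with $m_1=m_2$.

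Collecting all terms, we have up to $O(a^2)$
\begin{align}
G_\pm&=(M_0+aM_1)f_\pm+\half aP\,v\,\Delta g,\nonumber\\
E&=(1+aC_1)\,w\cdot(f_++f_-)+aP\,v_E\,\Delta g,\label{nlo}
\end{align}
where $v=(v_A,v_B,v_L)$ and
\begin{align}
v_A&=v_0+\int_0^1d\zeta\,\frac{\zb}{\zeta}\,t^N,&
v_B&=v_0+v_L-\int_0^1d\zeta\,\frac{1+\zeta}{\zeta}\,t^N,\nonumber\\
v_L&=\lambda^N\left[\ln\frac{(Q^2+m^2)^2}{m^2\mu^2}-2h(N)\right],&
v_E&=(\rho+2)v_0+\rho\int_0^1d\zeta\,\frac{\zb}{\zeta}\,\tau^N.\label{vs}
\end{align}

\section{Polarized physics at a single scale}

\subsection{The complete flavour decomposition}

We can now show that $G_\pm$ and $E$ determine all seven distributions. We assume only that the distributions have moments for large enough ${\rm Re}\,N$. Collect the six charged-current functions in a vector $G$, and the six quark distributions in a vector $f$. To all orders, factorization gives
\begin{equation}
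G={\cal C}f+a{\cal V}\Delta g,\qquad E={\cal W}\cdot f+a{\cal V}_E\Delta g,
\label{all}
\end{equation}
where the coefficients are power series in $a$. At $a=0$ the matrix ${\cal C}$ consists of two copies of $M_0$. Its determinant is then $\lambda^{2N}\ne0$, so ${\cal C}^{-1}$ exists as a power series. Eliminating the quarks, we get
\begin{equation}
R\equiv E-{\cal W}\cdot{\cal C}^{-1}G=a\left[P(N)K(N)+O(a)\right]\Delta g,
\label{R}
\end{equation}
where $R$ is built from data alone and
\[
K=v_E-w\cdot M_0^{-1}v=v_E-\rho v_A-v_B+v_L-\lambda^{-N}v_L.
\]
Substituting eq.~(\ref{vs}), the factorization scale cancels and
\begin{equation}
K(N)=h(N)-1+\ln[\lambda(1-\lambda)]+\int_0^1d\zeta\left[\frac{1+\zeta}{\zeta}\,t^N-\rho\,\frac{\zb}{\zeta}\left(t^N-\tau^N\right)\right].
\label{K}
\end{equation}

It remains to show that $K$ can be divided out. Let $n={\rm Re}\,N\ge1$. The definition of $h$ gives ${\rm Re}\,h(N)\ge h(n)$, while $\tau\le t\le\lambda$ and $t/\zeta\le1/r$ bound the integral. Therefore
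\begin{equation}
{\rm Re}\,K(N)\ge h(n)-1+\ln[\lambda(1-\lambda)]-\frac{2(1+\rho)}{r}\,\lambda^{n-1}.
\label{bound}
\end{equation}
The right-hand side increases without limit with $n$. Hence for every $Q^2$ there is an $N_1>1$ such that $|K|\ge1$ throughout the half-plane ${\rm Re}\,N\ge N_1$.

In this half-plane eq.~(\ref{R}) can be solved for $\Delta g$ order by order, after which $f={\cal C}^{-1}(G-a{\cal V}\Delta g)$. Moments in a half-plane determine a function uniquely, so this proves our claim. If the coefficient functions are known through order $a^j$, with $j\ge1$, the gluon is obtained up to $O(a^j)$ and the quarks up to $O(a^{j+1})$.

Uniqueness also holds if the truncated coefficient functions are used at finite coupling. The determinant of eq.~(\ref{all}) is then a polynomial in $a$ whose linear term is $a\lambda^{2N}PK$. At $N=N_1$ it is nonzero for all but finitely many values of $a$. Apart from these values, its zeros in $N$ are isolated and leave no freedom in the solution.

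At first order everything is explicit. Let $\hat f_\pm=M_0^{-1}G_\pm$ be the lowest-order expressions~(\ref{lo}). Then
\begin{align}
R&=E-w\cdot\left(1+aC_1-aM_0^{-1}M_1\right)(\hat f_++\hat f_-)+O(a^2),\nonumber\\
\Delta g&=\frac{R}{aPK}+O(a),\label{sol}\\
f_\pm&=\hat f_\pm-aM_0^{-1}\left(M_1\hat f_\pm+\half Pv\,\Delta g\right)+O(a^2).\nonumber
\end{align}
The quarks are thus known at NLO with no external input for the gluon.

This solution requires no extrapolation to small $x$. Indeed, $1/K$ is analytic and bounded by one for ${\rm Re}\,N\ge N_1$. By the Paley--Wiener and Plancherel theorems it acts as a convolution which involves only larger values of $x$, and which does not increase the norm $\|F\|^2=\int_{x_0}^1dx\,x^{2N_1-1}|F|^2$. Since $1/P=N+2+2/(N-1)$, at leading order
\begin{equation}
\|\Delta g\|\le\frac1a\left\|\,2R-x\frac{dR}{dx}+\frac2x\int_x^1dx'\,R(x')\right\|.
\end{equation}
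By linearity the same bound applies to errors, although the weight makes it weak at small $x$. The only step in eq.~(\ref{sol}) which reaches smaller $x$ is a single rescaling by $\lambda$. Data for $x\ge\lambda x_0$ therefore fix all seven distributions for $x\ge x_0$.

The set we have used is minimal. At any fixed order, six structure functions give a $6\times7$ matrix of coefficient functions. By Cramer's rule it has a nonzero null vector whose entries are minors, that is, sums of convolutions of coefficient functions. Convoluting it with a smooth function yields a change of the distributions which none of the six can detect.

The charm mass is also indispensable. For $m=0$ the electroweak currents are invariant under rotations of the two quark generations into each other. No inclusive structure function of the proton can then depend on $\Delta d-\Delta s$, at any order or scale.

\subsection{The spin of the nucleon from sum rules}

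We now assume that the distributions, multiplied by $\ln x$, are integrable. All gluon terms in eq.~(\ref{nlo}) carry the factor $P(N)$, which vanishes at $N=1$. This is the familiar decoupling of the gluon from first moments in the $\msb$ scheme~\cite{bq,bbs}. The charged-current data on the proton therefore give the first moment of each quark and antiquark distribution by themselves. At lowest order, for instance, the singlet axial charge and the strange spin fraction are
\begin{align}
a_0&=\sum_\pm\int_0^1dx\,(A_\pm+B_\pm+rL_\pm),\nonumber\\
\int_0^1dx\,\Delta s&=\frac1{\cos2\theta}\int_0^1dx\left[(1+r\cos^2\!\theta)L_+-\sin^2\!\theta\,B_+\right].
\end{align}
The same formula with $+\to-$ gives $\Delta\bar s$, and eq.~(\ref{sol}) supplies the NLO terms. The octet charge and $\Delta s-\Delta\bar s$ follow without SU(3) or isospin.

The same zero implies $\int dx\,R=0$, which is a test of the method. The gluon spin $\Delta G=\int_0^1dx\,\Delta g$ appears in the first derivative. Differentiating eq.~(\ref{R}) at $N=1$, and using $P'(1)=\half$, we find
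\begin{equation}
\Delta G=\frac{4\pi}{\as K(1)}\int_0^1dx\,\ln x\;R(x,Q^2)+O(\as).
\label{sr}
\end{equation}
With $\ell=\ln(1+1/r)$ and $b=\sqrt{1+4r}$, the coefficient is
\begin{equation}
K(1)=-\ln(1+r)-r\ell-\rho\left[(1+r)\ell-\frac{1+2r}{b}\ln\frac{b+1}{b-1}\right].
\end{equation}
At $Q^2=2m^2$ it equals $-1.05$ for the $Z$ and $-1.46$ for the photon.

This coefficient never vanishes. To see it, use $\int_0^1d\zeta\,t^N/\zeta=\int_0^\lambda du\,u^{N-1}/(1-u)$ to rewrite eq.~(\ref{K}) as
\begin{equation}
K=\ln\lambda+\int_\lambda^1du\,\frac{1-u^{N-1}}{1-u}-\int_0^1d\zeta\left[1-t^N+\rho\,\frac{\zb}{\zeta}\left(t^N-\tau^N\right)\right].
\end{equation}
For positive integer $N$, the inequalities $\tau\le t\le\lambda$ and $\ln\lambda<\lambda-1$ give
\begin{equation}
K(N)<-(1-\lambda)+\sum_{j=1}^{N-1}\frac{1-\lambda^j}{j}-(1-\lambda^N).
\end{equation}
The term $j=1$, when present, cancels $-(1-\lambda)$. Since $\half+\frac13<1$, the right-hand side is negative for $N=1,2,3,4$. So eq.~(\ref{sr}) holds at every $Q^2$, and the next three moments of $\Delta g$ can be read directly from eq.~(\ref{sol}). By eq.~(\ref{bound}), $K$ changes sign at some real $N>4$, where the data must satisfy one more constraint.

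\section{Do we need a neutron target?}

At leading twist we do not, but there is a price. The strange signal $g_4-2xg_5$ is of order $m^2/Q^2$. The gluon signal is of order $\as m^2/Q^2$ up to logarithms, since $K\to0$ for $r\to0$. The method is thus suited to scales of a few times $m^2$, which lie in the range of a neutrino factory.

In this region, target-mass and higher-twist terms correct $L_\pm$ by amounts of order $\Lambda^2/m^2$, with $\Lambda$ a hadronic scale. They are formally suppressed, as is the intrinsic charm which we have omitted. However, they involve the valence polarizations, which are much larger than $\Delta s$, and on a proton they could be as large as the signal. We have not estimated them, nor performed a fit.

An isoscalar target helps with this difficulty, and it also makes the neutral current unnecessary. Its distributions obey $\Delta u+\Delta\bar u=\Delta d+\Delta\bar d$, which can be written as
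\begin{equation}
w_0\cdot(f_++f_-)=0,\qquad w_0=(1-T,\,-1,\,T),\qquad T=\tan^2\theta.
\end{equation}
This constraint replaces the seventh structure function. Our derivation goes through with $E=0$, $v_E=0$ and $w\to w_0$, and the kernel becomes
\begin{equation}
K_0=-2\int_0^1d\zeta\,\frac{t^N}{\zeta}+T\left[h(N)-1+\ln[\lambda(1-\lambda)]+\int_0^1d\zeta\,\frac{\zb}{\zeta}\,t^N\right].
\end{equation}
As before, ${\rm Re}\,K_0$ grows with ${\rm Re}\,N$, so that the gluon is uniquely determined. The sum rule~(\ref{sr}) holds with
\[
K_0(1)=-2\ell-T\left[2+\ln(1+r)-r\ell\right],
\]
which is negative because $r\ell<1$. For $T=0$, the quantity $R$ involves only the differences between $W^+$ and $W^-$ of $g_4$ and $g_5$. By charge symmetry the $ud$ current cancels in these differences at any twist. Its power corrections therefore enter only with a factor $T\simeq0.05$.

To summarize, the inclusive structure functions of the proton at one scale contain its whole leading-twist helicity structure, including the gluon spin, and they can all be measured with neutrino beams. Neutron targets, scaling violations and collider data then serve to reduce the errors and to test the result.

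\end{document}
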